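\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,parskip,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sP}{\mathscr P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\bd}{\mathbf d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Necessary and sufficient monotonicity conditions for Mean Field Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

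\begin{abstract}
We determine, in dimension at least two, which couplings give a mean field game at most one Nash equilibrium for every time horizon, initial density and Lagrangian. With idiosyncratic noise, they are exactly the Lasry--Lions monotone couplings. Without noise there is exactly one further possibility: the players interact only through the final cost, and this cost satisfies a strictly weaker condition in which the average in the Lasry--Lions inequality is replaced by a maximum. For convex Lagrangians we find a second condition of this kind, which is also optimal. It contains both Lasry--Lions and displacement monotonicity and, for convex costs on the line, two conditions of Graber and M\'esz\'aros.
\end{abstract}

\maketitle

\section{Introduction}

A mean field game \cite{LL,HMC} describes a continuum of players, each of whom pays for its own motion, through a Lagrangian $L$, and for its position relative to the crowd, through a running coupling $F$ and a final coupling $G$. Such a game can have several equilibria \cite{BF,Ci}. Uniqueness over arbitrary horizons is usually deduced from \emph{Lasry--Lions monotonicity} \cite{LL}, which works with any Lagrangian, or from \emph{displacement monotonicity} \cite{Ah,GMMZ,MM}, which works with convex ones.

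Graber and M\'esz\'aros \cite{GM} added two criteria, which require monotonicity of the identity minus the best response. For final couplings these are called $(\sigma)$ and $(\mathrm L^2)$. They separated the four conditions by examples, and conjectured that further general criteria exist. The list has indeed grown. It includes anti-monotonicity and displacement semi-monotonicity, compensated by assumptions on the Hamiltonian \cite{MZ1,MZ2}, conditions obtained by transforming the data \cite{BM,CDLM}, and versions for games of controls \cite{GMa,JM}. All these conditions are sufficient, and we know of no converse to any of them. This leaves the question:
\begin{quotation}
Exactly which couplings guarantee that the equilibrium is unique?
\end{quotation}
The two classical conditions are general criteria because they are checked on the coupling alone and then serve a whole class of Lagrangians. We understand the question in this sense. We fix the class, either all Lagrangians or all convex ones, and find the weakest criterion for it.

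\subsection*{The contributions of this paper}

Let $(x_i)$ and $(y_i)$ be two different configurations of $N$ players, with empirical measures $\mu$ and $\nu$. Lasry--Lions monotonicity says that the numbers
\[
G(x_i,\mu)-G(y_i,\mu)+G(y_i,\nu)-G(x_i,\nu),\qquad x_i\ne y_i,
\]
have a nonnegative sum. Our condition \eqref{P} asks only that \emph{one} of them be nonnegative. Condition \eqref{Pc} is weaker still, since it also lets each player test the points of the segment $[x_i,y_i]$. We prove the following.
\begin{enumerate}
\item In dimension $d\ge2$, the deterministic game has at most one equilibrium for all Lagrangians, horizons and initial densities if and only if either $F$ and $G$ are Lasry--Lions monotone, or $F$ carries no interaction and $G$ satisfies \eqref{P} (Theorem \ref{thm:det}). The second alternative is a new general criterion, as conjectured in \cite{GM}, and there is no third.
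\item With noise and $d\ge2$, uniqueness for all Hamiltonians, horizons and initial measures is equivalent to Lasry--Lions monotonicity of $F$ and $G$ (Theorem \ref{thm:noise}). Condition \eqref{P} still suffices for quadratic Hamiltonians (Proposition \ref{prop:quad}).
\item For convex Lagrangians and final couplings, \eqref{Pc} is sufficient. It is necessary if $G$ is smooth and strictly convex, and also for general $G$ if the players have one state variable that $G$ does not see (Theorem \ref{thm:cvx}).
\item Lasry--Lions and displacement monotonicity both imply \eqref{Pc}. For convex costs on the line, so do $(\mathrm L^2)$ and the strict form of $(\sigma)$ for generalized moments. None of these implications can be reversed (Section \ref{sec:impl}). In that setting the uniqueness given by \cite{GM} for the quadratic Lagrangian therefore holds under a weaker hypothesis, and for every convex Lagrangian.
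\end{enumerate}
The sufficiency statements hold in every dimension. On the line the equivalence in (2) is false (Remark \ref{rem:line}), and we do not know the exact counterparts of (1) and (2). We do not treat Lagrangians that couple the velocity with the measure.

Replacing a sum by a maximum is the classical passage from monotone maps to $P$- and $P_0$-functions \cite{GN,MR}, which is a familiar tool for games with finitely many players \cite{PO}. Comparing two equilibria by exchanging their strategies is also standard \cite{LL,BC,CC}. For a continuum of players the difficulty is that some players may be almost indifferent between their two strategies. Lemma \ref{lem:key} shows that there are few of these, even in the presence of shocks. For necessity, we design Lagrangians that reduce the game to binary choices.

\section{The setting}

We write $\sP_2$ for the probability measures on $\R^d$ with finite second moment and $\cL_X$ for the law of $X$. The $1$-Wasserstein distance is $W_1$, and its bounded version is $\bd(\mu,\nu)=\inf\E\min(|X-Y|,1)$, the infimum being over couplings. We use two hypotheses on a coupling $\Phi:\R^d\times\sP_2\to\R$.
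\begin{itemize}
\item[(H1)] $\Phi$ is continuous, $D_x\Phi$ is Lipschitz for $|x-y|+W_1$, and $\Phi(x,m)\ge-C_m(1+|x|)$.
\item[(H2)] $\Phi$ is bounded, of class $C^2$ in $x$, and Lipschitz for $|x-y|+\bd$.
\end{itemize}
We call $\Phi$ \emph{inactive} if $\Phi(x,m)=\Phi_1(x)+\Phi_2(m)$. An initial measure is \emph{regular} if it has a bounded density with compact support.

\subsection{Equilibria of a mean field game}

A Lagrangian $L(t,x,v)$ is \emph{admissible} if it is $C^2$ in $(x,v)$, the functions $L,D_xL,D_vL$ are continuous, and there are positive constants such that
\[
D^2_{vv}L\ge\kappa I,\qquad L\ge\tfrac\kappa4|v|^2-C(1+|x|),\qquad
|D_x^jD_v^lL|\le C_R(1+|v|)^{2-l}\quad(|x|\le R,\ j+l\le2).
\]
It is \emph{convex} if, in addition, $L-\frac\kappa2|v|^2$ is convex in $(x,v)$ for some $\kappa>0$. Against a flow $m=(m_t)_{t\le T}$, a curve $\gamma$ costs $J[\gamma;m]=A[\gamma]+\cC[\gamma;m]$, where
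\[
A[\gamma]=\int_0^TL(t,\gamma_t,\dot\gamma_t)\,dt,\qquad
\cC[\gamma;m]=\int_0^TF(\gamma_t,m_t)\,dt+G(\gamma_T,m_T).
\]
A \emph{best response} to $m$ is a probability $\eta$ on $C([0,T];\R^d)$, with finite second moment and initial marginal $m_0$, such that $\eta$-almost every curve minimizes $J[\cdot;m]$ among absolutely continuous curves with the same starting point. An \emph{equilibrium} is a best response to its own flow of marginals \cite{CC,GM}.

With noise of intensity $\beta>0$, an equilibrium is a solution of
\begin{equation}\label{eq:MFG}
\begin{cases}
-\partial_tu-\frac{\beta^2}2\Delta u+H(t,x,-Du)=F(x,m_t),&u(T,\cdot)=G(\cdot,m_T),\\
dX_t=D_pH(t,X_t,-Du(t,X_t))\,dt+\beta\,dB_t,&m_t=\cL_{X_t},
\end{cases}
\end{equation}
where $m_0\in\sP_2$ is given, $u$ is a classical solution, and $u,Du$ are bounded. A Hamiltonian is \emph{admissible} if it is smooth, $C^{-1}I\le D^2_{pp}H\le CI$, and $H$ and its derivatives are bounded for bounded $p$.

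\subsection{Two types of monotonicity conditions}

For $x,y\in\R^d$ and $\mu,\nu\in\sP_2$ put
\begin{align*}
Q_G(x,y;\mu,\nu)&=G(x,\mu)-G(y,\mu)+G(y,\nu)-G(x,\nu),\\
Q^c_G(x,y;\mu,\nu)&=S(x,y,\mu)+S(y,x,\nu),\qquad
S(x,y,m)=\sup_{0<\lambda\le1}\frac{G(x,m)-G(x+\lambda(y-x),m)}{\lambda}.
\end{align*}
Both vanish when $x=y$. Taking $\lambda=1$ and $\lambda\to0$ gives
\begin{equation}\label{eq:compare}
Q_G^c\ge Q_G,\qquad Q_G^c\ge(D_xG(x,\mu)-D_xG(y,\nu))\cdot(x-y),
\end{equation}
with equality in the second inequality if $G$ is convex in $x$. Under (H1), each $Q\in\{Q_G,Q_G^c\}$ is continuous and
\begin{equation}\label{eq:Lip}
|Q(x,y;\mu,\nu)-Q(x,y;\mu',\nu')|\le C_0|x-y|\big(W_1(\mu,\mu')+W_1(\nu,\nu')\big),
\end{equation}
because the difference quotients are averages of $D_xG\cdot(x-y)$.

For random variables we abbreviate $Q(X,Y)=Q(X,Y;\cL_X,\cL_Y)$. Lasry--Lions monotonicity and displacement monotonicity ask, respectively, that for all $X,Y\in L^2$,
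\begin{gather}
\E\,Q_G(X,Y)\ge0,\tag{LL}\label{LL}\\
\E\big[(D_xG(X,\cL_X)-D_xG(Y,\cL_Y))\cdot(X-Y)\big]\ge0.\tag{D}\label{D}
\end{gather}
A pair $(X,Y)$ is \emph{simple} if it takes finitely many values $(x_i,y_i)$, with probabilities $w_i>0$.

\begin{definition}
The coupling $G$ satisfies \eqref{P}, respectively \eqref{Pc}, if for every simple pair with $\PP(X\ne Y)>0$,
\begin{gather}
\max_{i:\,x_i\ne y_i}Q_G(x_i,y_i;\cL_X,\cL_Y)\ge0,\tag{P}\label{P}\\
\max_{i:\,x_i\ne y_i}Q^c_G(x_i,y_i;\cL_X,\cL_Y)\ge0.\tag{P$_c$}\label{Pc}
\end{gather}
\end{definition}

By \eqref{eq:compare}, we have \eqref{LL}$\Rightarrow$\eqref{P}$\Rightarrow$\eqref{Pc} and \eqref{D}$\Rightarrow$\eqref{Pc}. Proposition \ref{prop:minor} gives a pointwise test for \eqref{P}.

A \emph{$P$-matrix} is a square matrix whose principal minors are all positive. We shall use two theorems from \cite{GN}. First, a $C^1$ map $[0,1]^n\to\R^n$ whose Jacobian is everywhere a $P$-matrix is injective. Second, if $M$ is not a $P$-matrix, then some $\zeta\ne0$ satisfies $\zeta_i(M\zeta)_i\le0$ for all $i$.

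\section{Monotonicity conditions and uniqueness}

\begin{theorem}\label{thm:det}
Let $d\ge2$ and let $F,G$ satisfy (H1) and (H2). The deterministic game has at most one equilibrium for every $T>0$, every admissible $L$ and every regular $m_0$ if and only if
\begin{enumerate}
\item[(a)] $F$ and $G$ satisfy \eqref{LL}, or
\item[(b)] $F$ is inactive and $G$ satisfies \eqref{P}.
\end{enumerate}
If neither holds, uniqueness fails for a smooth time-independent $L$ and a smooth $m_0$. The ``if'' part also holds for $d=1$.
\end{theorem}

Some restriction on $m_0$ is unavoidable here. From a Dirac mass, uniqueness can fail under \eqref{LL} \cite[Proposition 3.5]{GM}, and even for $F=G=0$, since a control problem can have two minimizers.

\begin{theorem}\label{thm:noise}
Let $d\ge2$, $\beta>0$, and let $F,G$ satisfy (H2). System \eqref{eq:MFG} has at most one solution for every $T>0$, every admissible $H$ and every $m_0\in\sP_2$ if and only if $F$ and $G$ satisfy \eqref{LL}. Otherwise uniqueness fails for a time-independent $H$ and a smooth regular $m_0$.
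\end{theorem}

The ``if'' part of Theorem \ref{thm:noise} is the theorem of Lasry and Lions \cite{LL,CP}, so we prove only the converse.

\begin{theorem}\label{thm:cvx}
Let $d\ge1$, $F=0$, and let $G$ satisfy (H1). Consider the deterministic game.
\begin{enumerate}
\item[(i)] If \eqref{Pc} holds, there is at most one equilibrium for every $T>0$, every convex $L$ and every regular $m_0$. If moreover $G$ is convex in $x$, this is true for every $m_0\in\sP_2$.
\item[(ii)] Suppose that $G$ is strictly convex in $x$, and that $D_xG(x_i,\sum_jw_j\delta_{x_j})$ is $C^1$ in $(x_1,\dots,x_N)$ for all $N$, $i$ and weights $w_j$. If \eqref{Pc} fails, there are two equilibria for some convex $L=L(v)$ and some finitely supported $m_0$.
\item[(iii)] Extend $G$ to $\R^d\times\R$ by $\hat G((x,\theta),\hat m)=G(x,m)$, where $m$ is the first marginal of $\hat m$. Then $G$ satisfies \eqref{Pc} if and only if $\hat G$ gives at most one equilibrium for every $T>0$, every convex Lagrangian and every regular initial measure on $\R^{d+1}$.
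\end{enumerate}
\end{theorem}

This section proves the sufficiency statements. Necessity is the subject of Section \ref{sec:nec}.

\subsection{Few players are almost indifferent}

\begin{lemma}\label{lem:cont}
Let $G$ satisfy (H1). Suppose that $Q=Q_G$ and \eqref{P} holds, or that $Q=Q_G^c$ and \eqref{Pc} holds. If $X,Y\in L^2$ satisfy
\[
|X-Y|^2\le-\Lambda\,Q(X,Y)\quad\text{a.s.}
\]
for some integrable $\Lambda\ge0$, then $X=Y$ a.s.
\end{lemma}

\begin{proof}
Put $\mu=\cL_X$, $\nu=\cL_Y$, $r=|X-Y|$, and suppose $\E r>0$. Let
\[
\mathcal N=\{(x,y):Q(x,y;\mu,\nu)\ge-2C_0\eps|x-y|\}.
\]
This set contains the diagonal. If $(X,Y)\in\mathcal N$ then $r\le2C_0\eps\Lambda$. By dominated convergence,
\[
\E[r\mathbf 1_{\mathcal N}(X,Y)]\le2C_0\eps\,\E[\Lambda\mathbf 1_{0<r\le2C_0\eps\Lambda}]=o(\eps).
\]
Fix $\eps>0$ such that the left side is at most $\eps/2$ and $\E r>2\eps$. Choose a simple pair with $\E|X'-X|+\E|Y'-Y|\le\eps/2$ that lies in $\mathcal N$ exactly when $(X,Y)$ does. Let $(x_i,y_i)$ and $w_i$ be its values and probabilities, and let $I=\{i:(x_i,y_i)\in\mathcal N\}$. Then $\sum_{i\in I}w_i|x_i-y_i|\le\eps$, and some index lies outside $I$.

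For $s\in[0,1]^I$, extended by $s_i=1$ for $i\notin I$, set
\[
\mu_s=\sum_iw_i\big(s_i\delta_{x_i}+(1-s_i)\delta_{y_i}\big),\qquad a_i(s)=-Q(x_i,y_i;\mu_s,\cL_{Y'}).
\]
We have $W_1(\mu_s,\mu)+W_1(\cL_{Y'},\nu)\le2\eps$, so \eqref{eq:Lip} gives $a_i(s)>0$ for $i\notin I$. By Brouwer's theorem there is an $s$ with $s_i=\min(1,a_i(s)^+)$ for all $i\in I$. Hence $a_i(s)>0$ whenever $s_i>0$. The pair that equals $(x_i,y_i)$ with probability $w_is_i$ and $(y_i,y_i)$ with probability $w_i(1-s_i)$ violates the assumed condition.
\end{proof}

The next lemma supplies $\Lambda$. It needs no convexity in the state variable.

\begin{lemma}\label{lem:key}
Let $L$ be admissible and let $g_0,g_1\in C^1(\R^d)$ be bounded below by $-C(1+|x|)$. For almost every $z$ and $i=0,1$, the functional $A[\gamma]+g_i(\gamma_T)$ has a unique minimizer $\gamma^{i,z}$ starting at $z$. With $h=g_1-g_0$, there is $0\le\Lambda\in L^1_{\rm loc}(\R^d)$ such that
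\[
|\gamma^{1,z}_T-\gamma^{0,z}_T|^2\le\Lambda(z)\big(h(\gamma_T^{0,z})-h(\gamma_T^{1,z})\big)\quad\text{for a.e. }z.
\]
\end{lemma}

\begin{proof}
Let $u(s,z)$ be the minimum of $A[\gamma]+(g_0+sh)(\gamma_T)$ over curves starting at $z$, for $(s,z)\in[0,1]\times B_{R+1}$. By the direct method and the growth assumptions, minimizers exist, solve the Euler--Lagrange equation, and are uniformly bounded in $C^1$. Gronwall's inequality, applied to the Hamiltonian form of the equation, shows that a minimizer is a Lipschitz function of $z$ and of its initial momentum $p=D_vL(0,z,\dot\gamma_0)$.

If $\gamma$ is optimal for $(s,z)$, the competitor $\gamma_t+(1-t/T)(z'-z)$ gives
\[
u(s',z')\le u(s,z)+(s'-s)h(\gamma_T)-p\cdot(z'-z)+C|z'-z|^2.
\]
Thus $U=C|z|^2-u$ has the subgradient $(-h(\gamma_T),2Cz+p)$ at $(s,z)$. In particular $U$ is Lipschitz and \emph{jointly} convex.

For almost every $z\in B_R$, both $U(0,\cdot)$ and $U(1,\cdot)$ are differentiable at $z$. Fix such a $z$. For $i=0,1$ the initial momentum $p^i$ of a minimizer is then determined, and so the minimizer is unique. As $(s',z')\to(i,z)$, the momenta of minimizers tend to $p^i$, since limits of subgradients are subgradients. So these minimizers tend to $\gamma^{i,z}$, and the almost everywhere defined gradient of $U$ tends to $(-h(\gamma_T^{i,z}),2Cz+p^i)$.

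Let $U_\eps$ be a mollification of $U$ at scale $\eps/2$. Its Hessian is nonnegative, so $|D_z\partial_sU_\eps|^2\le\partial_{ss}U_\eps\,\Delta_zU_\eps$. By Cauchy--Schwarz,
\[
\Big|\big[D_zU_\eps(s,z)\big]_{s=\eps}^{s=1-\eps}\Big|^2\le\big[\partial_sU_\eps(s,z)\big]_{s=\eps}^{s=1-\eps}\,\Lambda_\eps(z),\qquad
\Lambda_\eps=\int_\eps^{1-\eps}\Delta_zU_\eps\,ds\ge0.
\]
The divergence theorem gives $\int_{B_R}\Lambda_\eps\le|\partial B_R|\operatorname{Lip}U$. By Fatou's lemma, $\Lambda_0=\liminf_n\Lambda_{1/n}$ is integrable on $B_R$. In the limit,
\[
|p^1-p^0|^2\le\Lambda_0(z)\big(h(\gamma_T^{0,z})-h(\gamma_T^{1,z})\big).
\]
The lemma follows because $|\gamma^{1,z}_T-\gamma^{0,z}_T|\le C|p^1-p^0|$ and $R$ is arbitrary.
\end{proof}

\subsection{\eqref{P} and \eqref{Pc} imply uniqueness}

In both proofs $\eta^0,\eta^1$ are equilibria with flows $m^0,m^1$, and $g_i=G(\cdot,m^i_T)$. We take random curves $\gamma^i$ with laws $\eta^i$ and the same starting point, and put $X=\gamma^1_T$, $Y=\gamma^0_T$.

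\begin{proof}[Proof of sufficiency in Theorem \ref{thm:det}]
The Lagrangian $L+F(x,m^1_t)$ is admissible. By Lemma \ref{lem:key}, $\eta^1$ is the only best response to $m^1$.

Case (a) is the classical argument. The two brackets in
\[
\big(J[\gamma^0;m^1]-J[\gamma^1;m^1]\big)+\big(J[\gamma^1;m^0]-J[\gamma^0;m^0]\big)=-\int_0^TQ_F(\gamma^1_t,\gamma^0_t)\,dt-Q_G(X,Y)
\]
are nonnegative, while the right side has nonpositive mean. Hence $\eta^0$ is a best response to $m^1$, and $\eta^0=\eta^1$.

In case (b) we absorb $F$ into $L$. Lemma \ref{lem:key} gives
\begin{equation}\label{eq:key}
|X-Y|^2\le-\Lambda(\gamma^0_0)\,Q_G(X,Y),
\end{equation}
and $\Lambda(\gamma^0_0)$ is integrable because $m_0$ is regular. By Lemma \ref{lem:cont}, $X=Y$. Therefore $g_0=g_1$ and $\eta^0=\eta^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cvx}(i)]
Let $q=\int_0^T|\dot\gamma^1-\dot\gamma^0|^2dt$ and
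\[
\varphi(\lambda)=J[\gamma^1+\lambda(\gamma^0-\gamma^1);m^1]-J[\gamma^1;m^1]\ge0.
\]
Convexity of $L$ gives, for $0<\lambda\le1$,
\begin{equation}\label{eq:cvx}
\frac{g_1(X)-g_1(X+\lambda(Y-X))}\lambda\le A[\gamma^0]-A[\gamma^1]-\frac\kappa2(1-\lambda)q-\frac{\varphi(\lambda)}\lambda.
\end{equation}
There is a symmetric inequality with the indices exchanged. We denote by $\tilde\varphi$ the function that appears in it.

Suppose first that $G$ is convex in $x$. Letting $\lambda\to0$ and adding the two inequalities, we get $Q_G^c(X,Y)\le-\kappa q\le-\kappa|X-Y|^2/T$. Lemma \ref{lem:cont} gives $X=Y$. Then $q=0$, so $\eta^0=\eta^1$.

Now let $G$ be general and $m_0$ regular. The curves are uniformly bounded in $C^1$, so $\varphi'$ is $Cq$-Lipschitz on $[0,1]$. Since $\varphi'(0)=0$, we have $\varphi(1)\le\varphi(\lambda)+C(1-\lambda)q$. The right side of \eqref{eq:cvx} is therefore at most $A[\gamma^0]-A[\gamma^1]-c\varphi(1)$, where $c=\min(1,\kappa/(2C))$. Taking suprema in $\lambda$ and adding,
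\[
Q_G^c(X,Y)\le-c(\varphi(1)+\tilde\varphi(1))=c\,Q_G(X,Y).
\]
By \eqref{eq:key} and Lemma \ref{lem:cont}, $X=Y$, and we conclude as before.
\end{proof}

\subsection{\eqref{P} implies uniqueness with noise when the Hamiltonian is quadratic}

\begin{proposition}\label{prop:quad}
Let $F=0$, let $G$ satisfy (H1), (H2) and \eqref{P}, and let $H=\frac12|p|^2+b(t,x)\cdot p-V(t,x)$ be admissible. Then \eqref{eq:MFG} has at most one solution, for all $\beta,T>0$ and $m_0\in\sP_2$.
\end{proposition}

\begin{proof}
Take two solutions and put $Q=Q_G(x,y;m_T^1,m_T^0)$. By the Hopf--Cole transformation, the law of $X^i_T$ given $X_0^i=z$ is $\pi^i_z(dx)\propto e^{-G(x,m^i_T)/\beta^2}q_z(dx)$, where the Feynman--Kac kernel $q_z$ does not depend on $i$. Hence $\pi_z^0\otimes\pi_z^1=e^{Q/\beta^2}\pi_z^1\otimes\pi_z^0$. Let
\[
\varrho_z=(\pi_z^1\otimes\pi_z^0-\pi_z^0\otimes\pi_z^1)^+=(1-e^{Q/\beta^2})^+\,\pi_z^1\otimes\pi_z^0.
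\]
The first marginal of $\varrho_z$ is at most $\pi^1_z$. By antisymmetry, its two marginals differ by $\pi_z^1-\pi_z^0$. We may therefore add mass on the diagonal to obtain a coupling of $\pi_z^1$ and $\pi_z^0$. Integrating against $m_0(dz)$ gives a pair $(X,Y)$ with laws $m_T^1,m_T^0$ such that $Q<0$ on $\{X\ne Y\}$. Moreover
\[
\E\Big[\frac{|X-Y|^2}{|Q|}\mathbf 1_{X\ne Y}\Big]\le\beta^{-2}\iiint|x-y|^2\,\pi_z^1(dx)\,\pi_z^0(dy)\,m_0(dz)<\infty.
\]
Lemma \ref{lem:cont} gives $m_T^1=m_T^0$, and this measure determines the solution.
\end{proof}

\section{The conditions cannot be weakened}\label{sec:nec}

We begin with two standard tools.

\begin{lemma}\label{lem:kak}
Let $L$ be admissible, let $F$ satisfy (H2), let $G$ satisfy (H1), and let $m_0$ have compact support. Let $\cK$ be a nonempty convex set of flows, closed under uniform $W_1$-convergence. Suppose that optimal curves from $\spt m_0$ against flows in $\cK$ are bounded in $H^1$, and that every best response to a flow in $\cK$ has its flow in $\cK$. Then some equilibrium has its flow in $\cK$.
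\end{lemma}

\begin{proof}
This is the argument of \cite{CC}. A closed ball of $H^1$ is compact in the uniform norm. The probabilities on a large such ball, with initial marginal $m_0$ and flow in $\cK$, thus form a compact convex set that contains all best responses to flows in $\cK$. The best responses to a given flow exist by measurable selection and form a convex set. Their graph is closed, because $J$ is lower semicontinuous in $(\gamma,m)$ and the optimal value is upper semicontinuous in the starting point and $m$. The Kakutani--Fan--Glicksberg theorem applies.
\end{proof}

\begin{lemma}\label{lem:diffeo}
Let $d\ge2$ and let $O\subset\R^d$ be open and connected. Let $S_1,\dots,S_n\subset O$ be disjoint compact convex sets, $q_1,\dots,q_n\in O$ and $\delta>0$. There is a smooth diffeomorphism $\Theta$, equal to the identity outside a compact subset of $O$, with $\Theta(S_j)\subset B_\delta(q_j)$ for all $j$.
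\end{lemma}

\begin{proof}
Pick $o_j\in S_j$. For $d\ge2$, compactly supported diffeomorphisms of $O$ act transitively on $n$-tuples of distinct points \cite{MV}. So one of them sends each $o_j$ into $B_\delta(q_j)$. Precompose it with the long-time flow of a field in $C_c^\infty(O;\R^d)$ that equals $o_j-x$ on $S_j$.
\end{proof}

\subsection{Deterministic games admit no other criterion}

A \emph{step path} is a map $[0,T]\to\R^d$ that is constant on each interval $[t_{l-1},t_l)$ of a finite partition, with an arbitrary value at $T$.

\begin{proposition}\label{prop:real}
Let $d\ge2$ and let $F,G$ satisfy (H1) and (H2). Let $w_1,\dots,w_N>0$ have sum $1$, let $\xi_i^\pm$ be step paths, and put $m_t^\pm=\sum_iw_i\delta_{\xi_i^\pm(t)}$. Call $i$ active if $\xi_i^+\ne\xi_i^-$. Suppose that some index is active, and that every active index satisfies
\begin{equation}\label{eq:gap}
\cC[\xi_i^+;m^+]-\cC[\xi_i^-;m^+]<\cC[\xi_i^+;m^-]-\cC[\xi_i^-;m^-].
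\end{equation}
Then there are two equilibria for some smooth admissible $L(x,v)$ and some smooth regular $m_0$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We replace the paths by smooth curves. Put $\epsilon_i=1$ for active $i$ and $\epsilon_i=0$ otherwise, and let
\[
\zeta_i^\pm(t)=(t,\,3Ti\pm\epsilon_it,\,0,\dots,0).
\]
Take a common partition for all the step paths. The segments $\zeta_i^\pm([t_{l-1}+\delta,t_l-\delta])$ and the points $\zeta_i^\pm(T)$ are pairwise disjoint, once the two copies for $\epsilon_i=0$ are identified. Lemma \ref{lem:diffeo} gives $\Theta$ such that $\gamma_i^\pm=\Theta\circ\zeta_i^\pm$ is within $\delta$ of $\xi_i^\pm$ on these time intervals and at $T$. By (H2), for small $\delta$ the inequalities \eqref{eq:gap} hold for the curves $\gamma_i^\pm$ and their flows. From now on $m^\pm$ denotes these flows. Note that $m_T^+\ne m_T^-$.

Let $z_i=\gamma_i^\pm(0)$, and let $\mathfrak t$ be the first coordinate of $\Theta^{-1}$, so that $\mathfrak t(\gamma_i^\pm(t))=t$. Let $V\ge0$ be smooth, constant outside a compact set, and zero exactly on the union of the curves. A continuous curve from $z_i$ with $V(\gamma_t)=0$ and $\mathfrak t(\gamma_t)=t$ for all $t$ must be $\gamma_i^+$ or $\gamma_i^-$.

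\textbf{Step 2.} For $V_1\in C_c^\infty$, let $A_1[\gamma]=\int_0^T(\frac12|\dot\gamma|^2+V_1(\gamma))\,dt$. Using bumps near the points $\gamma_i^+(T/2)$, choose $V_1$ so that $A_1[\gamma_i^-]-A_1[\gamma_i^+]$ lies strictly between the two sides of \eqref{eq:gap} for each active $i$. There are then $\rho,c>0$ such that the sets
\[
\cK^\pm=\{m:\sup\nolimits_tW_1(m_t,m_t^\pm)\le\rho\}
\]
are disjoint and
\begin{equation}\label{eq:pref}
A_1[\gamma_i^\pm]+\cC[\gamma_i^\pm;m]+c\le A_1[\gamma_i^\mp]+\cC[\gamma_i^\mp;m]\qquad(m\in\cK^\pm,\ i\text{ active}).
\end{equation}

\textbf{Step 3.} Consider the admissible Lagrangians
\[
L_k(x,v)=\tfrac12|v|^2+V_1(x)+kV(x)+k(D\mathfrak t(x)\cdot v-1)^2.
\]
We claim that for large $k$, every optimal curve from $B_{1/k}(z_i)$ against any $m\in\cK^\pm$ stays within $\rho$ of $\gamma_i^\pm$. Suppose that this fails, say for the sign $+$, along a sequence $(\gamma^k,m^k)$ with $k\to\infty$.

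On the competitor $\gamma_i^++\gamma_0^k-z_i$ the last two terms of $L_k$ are $O(1/k)$, since $V$ and $DV$ vanish on $\gamma_i^+$. Hence
\[
J[\gamma^k;m^k]\le A_1[\gamma_i^+]+\cC[\gamma_i^+;m^k]+O(1/k).
\]
A subsequence of $\gamma^k$ thus converges uniformly and weakly in $H^1$. Its limit $\gamma$ starts at $z_i$ and satisfies $V(\gamma_t)=0$ and $\mathfrak t(\gamma_t)=t$, so $\gamma\in\{\gamma_i^+,\gamma_i^-\}$. Lower semicontinuity of $A_1$ and \eqref{eq:pref} force $\gamma=\gamma_i^+$, a contradiction.

Fix a large $k$ and a smooth $m_0$ that gives mass $w_i$ to a compact subset of $B_{1/k}(z_i)$. By the claim, Lemma \ref{lem:kak} applies to both $\cK^+$ and $\cK^-$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:det}]
Assume uniqueness for all smooth time-independent admissible $L$, all $T$ and all smooth regular $m_0$.

\textbf{Step 1.} If a simple pair violated \eqref{P} for $G$, Proposition \ref{prop:real} would apply to the paths that vanish on $[0,T)$ and have $(\xi_i^+(T),\xi_i^-(T))=(x_i,y_i)$. So $G$ satisfies \eqref{P}.

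\textbf{Step 2.} We show that no $T>0$ and simple pairs $(X,Y)$, $(X_*,Y_*)$ satisfy
\begin{equation}\label{eq:avg}
T\,\E[Q_F(X,Y)\mid X_*,Y_*]+Q_G(X_*,Y_*)<0\quad\text{a.s.}
\end{equation}
Suppose they do. By continuity we may assume that all conditional probabilities of $(X,Y)$ given $(X_*,Y_*)$ are multiples of some $1/n$. For each value of $(X_*,Y_*)$, list pairs $(x_j,y_j)_{j\in\mathbb Z/n}$ whose empirical measure is the conditional law. Split the probability of that value equally among $n$ pairs of paths. The $j$th pair equals $(x_{j+l},y_{j+l})$ on $[lT/n,(l+1)T/n)$, and equals the given value at time $T$.

Then $(m_t^+,m_t^-)=(\cL_X,\cL_Y)$ for $t<T$, and $(m_T^+,m_T^-)=(\cL_{X_*},\cL_{Y_*})$. So \eqref{eq:avg} is exactly \eqref{eq:gap}, and Proposition \ref{prop:real} gives a contradiction. Taking $X_*=Y_*=0$, we see that $F$ satisfies \eqref{LL} for simple pairs, and by continuity for all pairs.

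\textbf{Step 3.} Suppose that $F$ is not inactive, and that some simple pair has $e:=\E Q_G(X_*,Y_*)<0$. We use $F$ to spread this negative average over all players.

There are $z\ne z'$ for which $\phi(m)=F(z,m)-F(z',m)$ is not constant. Choose two finitely supported measures on which $\phi$ differs, each giving mass at least $\alpha>0$ to both $z$ and $z'$. Divide the segment between them into $n$ equal parts. The endpoints $\mu,\nu$ of one part, suitably ordered, satisfy
\[
\vartheta:=\phi(\mu)-\phi(\nu)\ge c/n,\qquad W_1(\mu,\nu)\le C/n.
\]
Let $\pi$ be a coupling of $\mu$ and $\nu$ with mass at least $\alpha$ at both $(z,z')$ and $(z',z)$. At these two points $Q_F(\cdot,\cdot;\mu,\nu)$ equals $\vartheta$ and $-\vartheta$. By (H1), its mean is
\[
\bar q=\int(F(x,\mu)-F(x,\nu))\,d(\mu-\nu)(x)\le CW_1(\mu,\nu)^2\le C/n^2.
\]
Fix $\eps>0$, independent of $n$, with $\eps|Q_G(X_*,Y_*)-e|\le\alpha$. Give $(X,Y)$ the conditional law
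\[
\pi-\eps\big(Q_G(X_*,Y_*)-e\big)\big(\delta_{(z,z')}-\delta_{(z',z)}\big).
\]
Its unconditional law is $\pi$. For $T=1/(2\eps\vartheta)$, the left side of \eqref{eq:avg} equals $T\bar q+e\le C/n+e$. This is negative for large $n$, contradicting Step 2. So $G$ satisfies \eqref{LL} unless $F$ is inactive.
\end{proof}

\subsection{With noise, uniqueness implies \eqref{LL}}

Noise allows us to offer the players a choice between two lotteries, so that only averages matter. Put $R(x)=(x_1^2+x_2^2)^{1/2}$. Let $\mu^+,\mu^-$ be uniform measures on two disjoint $N$-point subsets of $\{R>3\}$. Let $m_0$ be smooth, with compact support in $\{R\le1/2\}$. The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:lot}
Given $M,T,\delta>0$, there is a smooth field $b$, bounded with all its derivatives and zero on $\{R\le1\}$, with the following property. Let
\[
dX_t=(b(X_t)+\alpha(t,X_t))\,dt+\beta\,dB_t,\qquad \cL_{X_0}=m_0,
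\]
where $\alpha$ is Borel, $|\alpha|\le M$, and $\alpha=0$ for $t>T$. Let $\tau$ be the hitting time of $\{R=1\}$. There is a random point $Z\in\spt\mu^+\cup\spt\mu^-$ such that, with $E^\pm=\{Z\in\spt\mu^\pm\}$:
\begin{enumerate}
\item[(i)] with probability at least $1-\delta$, $|X_t-Z|\le\delta$ for all $t\in[\tau+\delta,T]$;
\item[(ii)] $\cL_Z$ is within $\delta$ of $\PP(E^+)\mu^++\PP(E^-)\mu^-$ in total variation;
\item[(iii)] $\PP(\{\pm X_\tau\cdot e_2\ge1/2\}\setminus E^\pm)\le\delta$ for both signs.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of necessity in Theorem \ref{thm:noise}]
\textbf{Step 1.} If $F$ fails \eqref{LL}, so does $TF+G$ for large $T$. If $G$ fails it, so does $TF+G$ for small $T$. Fix such a $T$. By approximation and a translation of the coordinates, the failure is witnessed by measures $\mu^\pm$ as above. For $V_1\in C_c^\infty$, put
\[
\Psi(\mu,m)=\int\Big(\int_0^T\big(F(x,m_t)+V_1(x)\big)dt+G(x,m_T)\Big)d\mu(x).
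\]
The difference $\Psi(\mu^+,m)-\Psi(\mu^-,m)$ is smaller at the constant flow $\mu^+$ than at the constant flow $\mu^-$. The choice of $V_1$ shifts it by an arbitrary constant. So we can choose $V_1$ and $\rho,c>0$ such that the convex sets
\[
\cK^\pm=\Big\{m:\int_0^T\bd(m_t,\mu^\pm)\,dt+\bd(m_T,\mu^\pm)\le\rho\Big\}
\]
are disjoint and $\Psi(\mu^\pm,m)+c\le\Psi(\mu^\mp,m)$ on $\cK^\pm$. Below, $C$ depends only on $F,G,V_1,T$.

\textbf{Step 2.} Let $\eps>0$ be small. Take a smooth $V_0=V_0(R)$ with values in $[0,\eps^{-2}]$, equal to $\eps^{-2}$ for $R\le1$ and to $0$ for $R\ge2$. Choose $M$ so large that, under $\alpha=\pm Me_2$,
\[
\PP(\tau\le\eps^3,\ \pm X_\tau\cdot e_2\ge1/2)\ge1-\eps^3.
\]
This does not involve $b$, which vanishes on $\{R\le 1\}$. Now take $b$ from Lemma \ref{lem:lot} with $\delta=\eps^3$, and set
\[
H_0(x,p)=b(x)\cdot p+\sqrt{\eps^2+M^2|p|^2}-\eps-V_0(x)-V_1(x).
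\]
This is the Hamiltonian of the control problem with drift $b+\alpha$, $|\alpha|\le M$, and running cost $\ell(\alpha)+V_0+V_1+F$, where $\ell(\alpha)=\eps(1-\sqrt{1-|\alpha|^2/M^2})\in[0,\eps]$.

\textbf{Step 3.} Let $m\in\cK^+$. By Lemma \ref{lem:lot}, the control $Me_2$ pays at most $\eps^{-2}(2\eps^3+2T\eps^3)$ for $V_0$. Its total cost is at most $\Psi(\mu^+,m)+C\eps$. The optimal feedback therefore satisfies $\eps^{-2}\E\min(\tau,T)\le C$, whence $\PP(\tau>\eps)\le C\eps$. Writing $s=\PP(E^+)$ for this feedback, we get from (i) and (ii)
\[
\bd\big(\cL_{X_t},s\mu^++(1-s)\mu^-\big)\le C\eps\qquad(2\eps\le t\le T).
\]
Its cost is thus at least $s\Psi(\mu^+,m)+(1-s)\Psi(\mu^-,m)-C\eps$. Comparing the two costs gives $c(1-s)\le C\eps$. For small $\eps$, the best response to $m$ therefore lies in $\cK^+$. The same argument applies to $\cK^-$.

\textbf{Step 4.} Since $D_pH_0$ is bounded, all best responses obey a common second moment bound and a common $\frac12$-H\"older bound in time for $W_1$. The flows with these bounds form a compact convex set. On this set the Hamilton--Jacobi equation has a classical solution with $u,Du$ bounded, and the best response is continuous, as in the usual existence proof \cite{CP}. Schauder's theorem gives solutions $(u^\pm,m^\pm)$ for $H_0$ with $m^\pm\in\cK^\pm$.

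Finally, add to $H_0$ a smooth convex function of $p$ that vanishes on a ball containing all values of $-Du^\pm$, has bounded Hessian, and is uniformly convex outside a larger ball. The resulting Hamiltonian is admissible and has the same two solutions.
\end{proof}

\begin{remark}\label{rem:line}
Theorem \ref{thm:noise} is false for $d=1$. Take $F=0$ and $G=\phi(x)\int\psi\,dm$, where $\phi,\psi\in C_b^2$ are increasing and not affinely related. Then \eqref{LL} fails (see Section \ref{sec:minor}). Suppose two solutions have $\int\psi\,dm_T^1>\int\psi\,dm_T^0$. The difference $u^1-u^0$ solves a backward Kolmogorov equation with increasing final datum. It is nondecreasing in $x$, because diffusions on the line preserve order. The first drift is then at most the second, and comparison gives $\int\psi\,dm_T^1\le\int\psi\,dm_T^0$, a contradiction. So uniqueness holds for every admissible $H$.
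\end{remark}

\subsection{For convex Lagrangians, uniqueness implies \eqref{Pc}}

In both proofs $T=1$, and $(x_i,y_i,w_i)_{i\le N}$ is a simple pair violating \eqref{Pc}, with marginals $\mu,\nu$.

\begin{proof}[Proof of Theorem \ref{thm:cvx}(ii)]
\textbf{Step 1.} We make the violation infinitesimal. For $\mathbf z\in(\R^d)^N$, let $p_i(\mathbf z)=-D_xG(z_i,\sum_jw_j\delta_{z_j})$. For the indices with $x_i\ne y_i$, and $s_i\in[0,1]$, set
\[
\Psi_i(s)=-p_i\big((y_j+s_j(x_j-y_j))_j\big)\cdot(x_i-y_i).
\]
Then $a_i:=\Psi_i(\mathbf 0)-\Psi_i(\mathbf 1)>0$, and $\Psi(s)+\diag(a)s$ is not injective. By the two theorems of \cite{GN}, there are $s$ and $\zeta\ne0$ with $\zeta_i(D\Psi(s)\zeta)_i\le-a_i\zeta_i^2$. Putting $\xi_i=\zeta_i(x_i-y_i)$, we obtain a configuration $\mathbf z$ and $\xi\ne0$ such that
\[
\xi_i\cdot(Dp(\mathbf z)\xi)_i>0\quad\text{whenever }\xi_i\ne0.
\]
This is an open condition, so we may take the $z_i$ distinct. By strict convexity, the $\bar p_i=p_i(\mathbf z)$ are distinct too.

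\textbf{Step 2.} For small $\rho,\eps>0$, the contraction principle gives $\mathbf z'$ with
\[
z_i'=z_i+\eps\xi_i\quad\text{if }\xi_i\ne0,\qquad z_i'=z_i+\rho(p_i(\mathbf z')-\bar p_i)\quad\text{if }\xi_i=0.
\]
It satisfies $\mathbf z'=\mathbf z+\eps\xi+O(\rho\eps)$. Fix $\rho$ small. As $\eps\to0$, the vectors $\pi_i=(p_i(\mathbf z')-\bar p_i)/\eps$ stay bounded, and $\xi_i\cdot\pi_i\ge c>0$ when $\xi_i\ne0$. For those indices let $M_i$ be the sum of $\xi_i\otimes\xi_i/(\xi_i\cdot\pi_i)$ and the orthogonal projection onto $\pi_i^\perp$. For the others let $M_i=\rho I$. These matrices are symmetric, and
\[
z_i'-z_i=M_i(p_i(\mathbf z')-\bar p_i),\qquad 0<M_i\le\tfrac\lambda2I,
\]
with $\lambda$ independent of $\eps$.

\textbf{Step 3.} Let $f$ be smooth and convex, with $f(t)=t^+$ for $|t|\ge\delta/2$. Define
\[
H(p)=\tfrac\lambda2|p|^2+\sum_if\big(\delta-\tfrac12(\lambda I-M_i)(p-\bar p_i)\cdot(p-\bar p_i)\big).
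\]
For small $\delta$, independent of $\eps$, the summands have disjoint supports. On the $i$th support, $D^2H\ge(1-f')\lambda I+f'M_i>0$. Also $D^2H=M_i$ where $|p-\bar p_i|^2\le\delta/\lambda$. Thus $L=H^*$ is a convex Lagrangian, and for small $\eps$,
\[
o_i:=z_i-DH(p_i(\mathbf z))=z_i'-DH(p_i(\mathbf z')).
\]
The straight line from $o_i$ to $z_i$ satisfies the first order condition against $\sum_jw_j\delta_{z_j}$, so it is optimal by convexity. The same holds for $\mathbf z'$. These are two different equilibria from $m_0=\sum_iw_i\delta_{o_i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cvx}(iii)]
A pair violating \eqref{Pc} for $\hat G$ projects to such a pair for $G$, so one implication follows from (i).

For the other, note that $\mu\ne\nu$, since $\E Q_G\le\E Q_G^c<0$ for our pair. If $x_i\ne y_i$, choose $\ell_i\in\R^d$ with
\[
S(x_i,y_i,\mu)<\ell_i\cdot(y_i-x_i)<-S(y_i,x_i,\nu).
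\]
Otherwise put $\ell_i=0$. There are $c>0$ and $0<\rho<W_1(\mu,\nu)/2$ such that, for $W_1(m,\mu)\le\rho$, $x_i\ne y_i$ and $\lambda\in[0,1]$,
\[
G(x_i+\lambda(y_i-x_i),m)+\lambda\ell_i\cdot(y_i-x_i)\ge G(x_i,m)+c\lambda.
\]
The analogous inequality holds at $y_i$ for $W_1(m,\nu)\le\rho$. From now on we treat $\mu$, the case of $\nu$ being symmetric.

Let $c_i(v)=\ell_i\cdot v+j\dist(v,[x_i,y_i])^2+|v|^2/j$. For $W_1(m,\mu)\le\rho$, the functions $G(\cdot,m)-G(0,m)$ are locally equi-Lipschitz and have a common linear lower bound. So we can fix $j$ large and $\delta$ small such that, for all these $m$ and all $|z|\le\delta$,
\begin{equation}\label{eq:almost}
c_i(x-z)+G(x,m)\le c_i(x_i)+G(x_i+z,m)+\delta\quad\Longrightarrow\quad|x-x_i|\le\rho.
\end{equation}
Indeed, as $j\to\infty$ and $\delta\to0$, such points $x$ approach the segment $[x_i,y_i]$, where the previous inequality applies.

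Put $L_0(\theta,v)=\max_i\{c_i(v)+K(2i\theta-i^2)\}$, with $K$ so large that the $i$th term attains the maximum at $(i,x_i)$ and $(i,y_i)$. Then $L_0-|v|^2/j$ is convex and $L_0-(j+1/j)|v|^2$ is Lipschitz. If $L_\eps$ is a mollification of $L_0$, it follows that $L_\eps\to L_0$ uniformly, and that $L_\eps(\theta,\dot x)+\dot\theta^2/\eps$ is a convex Lagrangian on $\R^{d+1}$.

Consider a player starting at $(z,\theta_0)\in B_\eps((0,i))$. By Jensen's inequality and
\[
\int_0^1\big(2Ki(\theta_t-\theta_0)+\dot\theta_t^2/\eps\big)dt\ge-\eps K^2i^2,
\]
any curve whose first component ends at $x$ has action at least $c_i(x-z)+Ki^2-o(1)$ as $\eps\to0$. The line with velocity $(x_i,0)$ has action $c_i(x_i)+Ki^2+o(1)$. For small $\eps$, \eqref{eq:almost} therefore applies to every optimal curve.

Choose a regular initial measure with mass $w_i$ in a compact subset of $B_\eps((0,i))$. Lemma \ref{lem:kak} gives an equilibrium whose final first marginal is within $\rho$ of $\mu$, and another for $\nu$.
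\end{proof}

\section{Implications between conditions}\label{sec:impl}

\subsection{\eqref{P} does not imply \eqref{LL}}\label{sec:minor}

\begin{proposition}\label{prop:minor}
Suppose that $G$ has a continuous linear derivative $k(x,m,y)=\frac{\delta G}{\delta m}(x,m,y)$. Then \eqref{P} holds if and only if $\det K\ge0$ for all $m\in\sP_2$, all $n$ and all points $x_1,y_1,\dots,x_n,y_n$, where
\[
K_{ij}=k(x_i,m,x_j)-k(x_i,m,y_j)-k(y_i,m,x_j)+k(y_i,m,y_j).
\]
\end{proposition}

\begin{proof}
Suppose the determinants are nonnegative and a simple pair violates \eqref{P}. For the indices with $x_i\ne y_i$, let $\Psi_i(s)=G(x_i,\mu_s)-G(y_i,\mu_s)$, with $\mu_s$ as in Lemma \ref{lem:cont}. Then $a_i=\Psi_i(\mathbf 0)-\Psi_i(\mathbf 1)>0$. The Jacobian $(K_{ij}w_j)$ of $\Psi$ has nonnegative principal minors, so adding $\diag(a)$ makes it a $P$-matrix. By \cite{GN}, $\Psi(s)+\diag(a)s$ is injective. But it has the same value at $\mathbf 0$ and $\mathbf 1$.

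Conversely, let $\det K<0$. By continuity we may assume that $m$ has finite support. The matrix $K$ has a real eigenvector $\xi$ with a negative eigenvalue. Delete the indices with $\xi_i=0$, and exchange $x_i$ and $y_i$ where $\xi_i<0$. We may then assume $\xi_i>0$ and $\sum\xi_i=1$. Let $(X,Y)=(x_i,y_i)$ with probability $\eps\xi_i$, and otherwise let $X=Y$ have law $m$. Then $Q_G(x_i,y_i;\cL_X,\cL_Y)=\eps(K\xi)_i+o(\eps)<0$ for small $\eps$.
\end{proof}

For example, let $G=\phi(x)\int\psi\,dm$ with nonconstant $\phi,\psi\in C_b^2(\R^d)$. The matrices $K$ have rank at most one, so \eqref{P} says exactly that
\[
(\phi(x)-\phi(y))(\psi(x)-\psi(y))\ge0\quad\text{for all }x,y.
\]
On the other hand, \eqref{LL} forces $\psi$ to be an affine function of $\phi$, since two nonzero linear forms with nonnegative product are proportional. Related scalar interactions appear in \cite[Theorem 3.10]{GM} and, in discrete time, in \cite{LW}. The gap between the two conditions is not confined to such interactions.

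\begin{proposition}
In every dimension there is a $G$ satisfying (H1), (H2) and \eqref{P}, but not \eqref{LL}, for which $m\mapsto G(\cdot,m)$ is injective. With $F=0$, it gives at most one deterministic equilibrium for every $T$, every admissible $L$ and every $m_0\in\sP_2$.
\end{proposition}

\begin{proof}
Let $\mathcal H=H^s(\R^d)$ with $s>d/2+2$. This is an algebra that embeds in $C_b^2$; let $\|h\|_\infty\le C_s\|h\|$. Define $f_m\in\mathcal H$ by $\langle h,f_m\rangle=\int h\,dm$. Take a unit vector $e$. Since $e^2$ is not a multiple of $e$, there is a unit vector $e'\perp e$ with $\langle e^2,e'\rangle\ne0$.

Let $\mathcal A_0e=e'$, $\mathcal A_0e'=e'-e$, and $\mathcal A_0=I$ on $\{e,e'\}^\perp$. For small $\eps>0$, put $\mathcal A=\mathcal A_0-\eps I$ and $G(\cdot,m)=\mathcal A^{-1}f_m$. This is injective in $m$, and (H1), (H2) hold because $\|f_\mu-f_\nu\|\le C\bd(\mu,\nu)$. For $h=G(\cdot,\mu)-G(\cdot,\nu)$ and $\varphi\in\mathcal H$,
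\[
\int\varphi\,d(\mu-\nu)=\langle\varphi,\mathcal Ah\rangle,\qquad\langle h,\mathcal Ah\rangle=(1-\eps)\|h\|^2-\langle h,e\rangle^2.
\]
The multiples of such $h$ form a dense subspace, since $\mathcal H$ contains no nonzero constants. Approximating $e$ by them shows that \eqref{LL} fails.

We claim that for small $\eps$, $Q_G(X,Y)\le0$ a.s.\ implies $\cL_X=\cL_Y$. Otherwise $h\ne0$ and $h(X)\le h(Y)$. Normalize $\|h\|=1$. The functions $t\pm t^2/(2C_s)$ are nondecreasing on the range of $h$. Testing with $\varphi=h\pm h^2/(2C_s)$ therefore gives
\[
1-\langle h,e\rangle^2+|\langle h^2,\mathcal Ah\rangle|/(2C_s)\le\eps.
\]
If this occurred for arbitrarily small $\eps$, a subsequence would have $h\to\pm e$. We would get $\langle e^2,e'\rangle=0$, a contradiction.

The claim implies \eqref{P}. It also shows that two equilibria have the same final measure, since their endpoints satisfy $Q_G(X,Y)\le0$. Finally, an optimal curve is determined by its endpoint, through the transversality condition and the Euler--Lagrange equation. So the final measure determines the equilibrium.
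\end{proof}

\subsection{On the line, $(\mathrm L^2)$ and $(\sigma)$ imply \eqref{Pc}}

Let $d=1$, $F=0$, and let $G$ satisfy (H1) and be convex in $x$. We use the conditions of \cite{GM} in the form they take in Section 4 of that paper, where $L=v^2/2$. Put $\tilde E_T(X)=(I+T\partial_xG(\cdot,\cL_X))^{-1}(X_0)$. Condition $(\mathrm L^2)$ asks that
\[
\E[(\tilde E_T(X)-\tilde E_T(Y))(X-Y)]\le\E|X-Y|^2\quad\text{for all }T,X_0,X,Y.
\]
Suppose next that $G(x,m)=g(x,\int\psi\,dm)$, with $\psi$ taking values in a Hilbert space. Put $\mathcal E_T(\sigma)=\int\psi\circ(I+T\partial_xg(\cdot,\sigma))^{-1}dm_0$. The strict condition $(\sigma)$ asks that
\[
\langle\mathcal E_T(\sigma_1)-\mathcal E_T(\sigma_0),\sigma_1-\sigma_0\rangle<\|\sigma_1-\sigma_0\|^2
\]
for all $T,m_0$ and all distinct values $\sigma_0,\sigma_1$ of the moment $\int\psi\,dm$.

\begin{proposition}
In this setting, each of $(\mathrm L^2)$ and strict $(\sigma)$ implies \eqref{Pc}. Hence each gives uniqueness for every convex Lagrangian, every $T$ and every $m_0\in\sP_2$.
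\end{proposition}

\begin{proof}
Let the simple pair $(X,Y)$, with laws $\mu,\nu$, violate \eqref{Pc}. Put $X_0=Y+T\partial_xG(Y,\nu)$, so that $\tilde E_T(Y)=Y$. For large $T$, on $\{X\ne Y\}$,
\[
(X+T\partial_xG(X,\mu)-X_0)(X-Y)=|X-Y|^2+TQ_G^c(X,Y)<0.
\]
The function $I+T\partial_xG(\cdot,\mu)$ is increasing, so $(\tilde E_T(X)-X)(X-Y)>0$ on this event. This contradicts $(\mathrm L^2)$.

For $(\sigma)$, let $\sigma_1=\E\psi(X)$ and $\sigma_0=\E\psi(Y)$. They differ, since otherwise convexity would give $Q_G^c\ge0$. Some value $(x,y)$ of the pair satisfies $\langle\psi(x)-\psi(y),\sigma_1-\sigma_0\rangle\ge\|\sigma_1-\sigma_0\|^2$. In particular $x\ne y$, so there is $T>0$ with
\[
z:=x+T\partial_xg(x,\sigma_1)=y+T\partial_xg(y,\sigma_0).
\]
For $m_0=\delta_z$ we get $\mathcal E_T(\sigma_1)=\psi(x)$ and $\mathcal E_T(\sigma_0)=\psi(y)$. This contradicts strict $(\sigma)$. The last assertion is Theorem \ref{thm:cvx}(i).
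\end{proof}

\subsection{\eqref{Pc} can hold when all four conditions fail}

\begin{proposition}
Let $G(x,m)=\frac12x^2+x\,b(\int\tanh dm)$ on $\R$, where $b'(\sigma)=-\min\{9,(1-\sigma^2)^{-1}\}$ on $(-1,1)$. Then $G$ satisfies (H1) and \eqref{Pc}. It satisfies none of \eqref{LL}, \eqref{D}, $(\mathrm L^2)$, and $(\sigma)$ with $\psi=\tanh$.
\end{proposition}

\begin{proof}
Hypothesis (H1) is clear. Suppose that $(X,Y)$ violates \eqref{Pc}. The numbers $\sigma_1=\E\tanh X$ and $\sigma_0=\E\tanh Y$ differ, say $\sigma_1>\sigma_0$. Let $t=b(\sigma_0)-b(\sigma_1)>0$. Then $Q_G^c=(X-Y)(X-Y-t)$, so $X<Y+t$ a.s. The function $f(s)=\E\tanh(Y+s)$ satisfies $f'\le1-f^2$ by Jensen's inequality. Hence
\[
\artanh\sigma_1<\artanh f(t)\le\artanh\sigma_0+t.
\]
But the definition of $b$ gives $t\le\artanh\sigma_1-\artanh\sigma_0$. So \eqref{Pc} holds.

Condition \eqref{LL} fails on Dirac masses, because $b$ is decreasing. Since $\tilde E_T(X)=(X_0-Tb(\E\tanh X))/(1+T)$, letting $T\to\infty$ shows that $(\mathrm L^2)$ implies \eqref{D}. In turn, \eqref{D} implies
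\[
\E\xi^2+b'(\E\tanh X)\,\E[\xi]\,\E[(1-\tanh^2X)\xi]\ge0
\]
for all simple $(X,\xi)$. Let $(X,\xi)=(0,5)$ with probability $1/16$, and $(X,\xi)=(n,1)$ otherwise. As $n\to\infty$, the left side tends to $\frac52-\frac{256}{31}\cdot\frac54\cdot\frac5{16}=\frac52-\frac{100}{31}<0$.

Finally, fix $\sigma\ne0$ and take $m_0=\delta_{Tb(\sigma)}$. Then $\mathcal E_T'(\sigma)=\frac T{1+T}|b'(\sigma)|>1$ for large $T$, so $(\sigma)$ fails.
\end{proof}

\appendix

\section{A lottery that the players cannot influence}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:lot}]
We may take $\delta$ small, and it suffices to bound the error probabilities by an absolute multiple of $\delta$. We choose parameters $\rho,n,k$ in this order. Use polar coordinates $(R,\vartheta)$ for $(x_1,x_2)$, and write $x''$ for the remaining coordinates. Enumerate $\spt\mu^\pm$ as $(a_l^\pm)_{l\in\mathbb Z/N}$.

\textbf{Step 1.} We define the field. Let $\chi$ be smooth, zero outside $(1+\rho,4)$, positive on $(1+\rho,3)$, and equal to $3-R$ near $3$. Let $\omega\ge0$ be smooth, supported in $[2,4]$, and equal to $1$ near $3$. Consider
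\[
\dot R=\chi(R),\qquad\dot\vartheta=\omega(R)\sin(2nN\vartheta),\qquad\dot x''=-\omega(R)\frac{x''}{\sqrt{1+|x''|^2}}.
\]
For $0\le j<2nN$, let $I_j=(\frac{j\pi}{nN},\frac{(j+1)\pi}{nN})$. Let $o_j$ be the point with $R=3$, $x''=0$ and $\vartheta$ at the midpoint of $I_j$. It is a sink whose basin contains $\{R=1+2\rho,\ \vartheta\in I_j\}$.

Label the arc $I_j$ by $a_j^+$ if $j<nN$, and by $a_j^-$ otherwise. Lemma \ref{lem:diffeo}, with $O=\{R>2\}$, gives $\Theta$ such that each $q_j=\Theta(o_j)$ is within $\delta/2$ of the label of $I_j$. Let $b_0$ be the push-forward of the field by $\Theta$, and put $b=kb_0$. On $\{R\le2\}$ we have $b=k\chi(R)DR$.

Let $\tau'$ be the hitting time of $\{R=1+2\rho\}$. We define $Z$ as the label of the arc containing $\vartheta_{\tau'}$, with any convention at the endpoints.

\textbf{Step 2.} We study $\vartheta_{\tau'}$. By Girsanov's theorem and Pinsker's inequality, switching off $\alpha$ at time $\tau$ changes the law of the path up to $\tau+\rho$ by at most $M\sqrt\rho/\beta$ in total variation. With $\alpha$ switched off, between $\tau$ and $\tau'$ we have
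\[
dR=\Big(k\chi(R)+\frac{\beta^2}{2R}\Big)dt+\beta\,dB^1,\qquad d\vartheta=\frac\beta R\,dB^2,
\]
for independent Brownian motions $B^1,B^2$ started at time $\tau$. The process $R$ does not reach $0$ and is a function of $B^1$. Given the past at $\tau$ and the path of $R$, the increment $\vartheta_{\tau'}-\vartheta_\tau$ is therefore a centered Gaussian with variance $\mathsf v=\beta^2\int_\tau^{\tau'}R^{-2}dt$.

Up to $\tau'$ we have $R_{\tau+t}\ge1+\beta B^1_t$. As $\rho\to0$, with probability tending to $1$, the process $\beta B^1$ reaches $2\rho$ before time $\rho$ and before reaching $-1/2$. On that event $\tau'\le\tau+\rho$ and $\mathsf v\le4\beta^2\rho$. So we can fix $\rho<\delta/2$ such that, for all $n,k,\alpha$,
\[
M\sqrt\rho/\beta\le\delta,\qquad\PP(\tau'>\tau+\rho)\le\delta,\qquad\PP(|\vartheta_{\tau'}-\vartheta_\tau|\ge1/2)\le\delta.
\]
Since $1/2<\pi/6$, this proves (iii).

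Next, $4\mathsf v/\beta^2$ is at least the time $R$ takes to go from $1$ to $1+\rho$. That time is positive, and its law does not depend on $n,k,\alpha$. Hence $\PP(\mathsf v<\mathsf v_0)\le\delta$ for some $\mathsf v_0>0$ independent of $n,k,\alpha$.

Now restore the control. The law of $\vartheta_{\tau'}$ is within $O(\delta)$ in total variation of a mixture of wrapped Gaussians with variances at least $\mathsf v_0$. The density of such a mixture is $C_1$-Lipschitz, with $C_1$ depending only on $\mathsf v_0$. Replacing it by its average on each of the $2n$ blocks of $N$ consecutive arcs changes it by at most $2\pi^2C_1/n$ in $L^1$. Each block carries every label of one sign exactly once. Choosing $n$ large proves (ii).

\textbf{Step 3.} We show that the player follows the field. The densities above are uniformly bounded, and before $\tau'$ the drift of $x''$ is at most $M$. We can therefore choose compact sets $K_j$ in the basins of the $q_j$, independent of $k$ and $\alpha$, with the following property. Outside an event of probability $O(\delta)$, we have $\tau'\le\tau+\rho$, and either $\tau'>T$, or $\vartheta_{\tau'}\in I_j$ and $X_{\tau'}\in K_j$ for some $j$.

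Enlarge each $K_j$ within its basin to contain $B_r(q_j)$, for some $0<r\le\delta/2$. Choose $t_0$ such that the flow of $b_0$ maps $K_j$ into $B_{r/2}(q_j)$ at all times $t\ge t_0$. Consider any interval of length $2t_0/k$ in $[0,T+1]$. By Gronwall's inequality, on this interval $X$ differs from the trajectory of $b$ with the same initial point by at most
\[
e^{2t_0\operatorname{Lip}b_0}\Big(2Mt_0/k+\beta\sup_{s,t\le T+1,\ |t-s|\le2t_0/k}|B_t-B_s|\Big).
\]
For large $k$, this is less than $r/2$ with probability at least $1-\delta$, and also $t_0/k<\delta/2$. Applying the estimate successively from the times $\tau'+lt_0/k$, $l=0,1,\dots$, gives $X_t\in B_r(q_j)$ for $\tau'+t_0/k\le t\le T$. This proves (i).
\end{proof}

\end{document}
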